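\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\G{\Gamma}
\def\bs{\backslash}
\def\ve{\varepsilon}
\def\uk{\underline{k}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Th}{Th}

\title[Equidistribution of holomorphic Siegel cusp forms]
{A short proof of the equidistribution theorem for holomorphic Siegel cusp forms for $GSp_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
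\begin{abstract}
Kim, Wakatsuki and Yamauchi obtained an equidistribution theorem for holomorphic Siegel cusp forms for $GSp_4/\Q$, with second main terms and with an error term polynomial in the Hecke operator. We give a short proof, uniform in the weight and the level. Up to a small error, the trace of a Hecke operator is an exponential polynomial in the weight with well separated frequencies. Hence the trivial bound for the trace bounds every coefficient, and this replaces the estimation of global coefficients and orbital integrals class by class. In the lowest weight, Jacobi forms of weight one replace the classification of residual and CAP representations. The original statement needs two corrections in the weight aspect, and we show that both are necessary.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
For $GL_2$, Sarnak \cite{Sarnak} and Serre \cite{Serre} showed that the eigenvalues of a fixed Hecke operator in a growing family of automorphic forms follow the $p$-adic Plancherel measure. Shin \cite{Shin} extended this to groups with discrete series. Shin and Templier \cite{ST} obtained an error term polynomial in the Hecke operator, as the study of low-lying zeros requires. In their families the archimedean component runs through a whole $L$-packet.

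Kim, Wakatsuki and Yamauchi \cite[Theorem 1.1]{KWY} isolated the holomorphic member of the packet for $GSp_4$ and found second main terms. They insert a pseudo-coefficient into Arthur's invariant trace formula and estimate the geometric side class by class. This takes the bounds of \cite{ST} for $p$-adic orbital integrals and volumes, the formulas of \cite{HW} for non-semisimple global coefficients, bounds for $L(1,\chi)$, and explicit limit formulas for the real unipotent orbits. In the lowest weight it also takes the classification of residual and CAP representations, and Laumon's work on Siegel threefolds. Two later papers on more general groups give analogues of parts of the theorem. Dalal \cite{Dalal} treats the weight aspect for regular weights, by the stable trace formula together with the bounds of \cite{ST}. The level aspect for $Sp_{2n}$, without the lowest weight, is treated in \cite{KWY2} by means of Shintani zeta functions.

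We start from the same trace formula as \cite{KWY}, but use none of the other tools just listed and no result of \cite{KWY}. Some notation is needed for the statement.

Let $G=GSp_4$, with similitude $\nu$, and let $A_{G,\infty}\simeq\R_{>0}$ be the group of positive real scalars. Put $K_q=G(\Z_q)$ for each prime $q$, and $K=\prod_qK_q$. Fix a prime $p\nmid N$ and write $K(N)=K_pK^p(N)$ for the principal congruence subgroup of level $N$ in $K$. For $\uk=(k_1,k_2)$ with $k_1\ge k_2\ge3$, put
$$l=(l_1,l_2)=(k_1-1,k_2-2),\qquad d(l)=\tfrac16\,l_1l_2(l_1^2-l_2^2).$$
Let $D_l$ be the holomorphic discrete series of $G(\R)/A_{G,\infty}$ with Harish-Chandra parameter $l$. We choose Haar measures so that $\vol K_q=1$ and $D_l$ has formal degree $d(l)$, and put $v_G=\vol(G(\Q)A_{G,\infty}\bs G(\A))$. Put $\iota_N=2$ if $N\le2$ and $\iota_N=1$ otherwise. If $N\le2$ we assume that $k_1+k_2$ is even, since otherwise there are no forms.

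Let $H^{\rm ur}(G(\Q_p))^\kappa$ be the span of the characteristic functions $h_{a_1,a_2,a_3}$ of
$$K_p\diag(p^{-a_1},p^{-a_2},p^{a_1-a_3},p^{a_2-a_3})K_p,\qquad 0\le a_2\le a_1\le a_3\le\kappa.$$
For $f$ in this space put $\widehat f(\pi_p)=\tr\pi_p(f)$. The Plancherel formula reads $\widehat\mu^{\rm pl}_p(\widehat f)=f(1)$. For a scalar $z\in\prod_{q\ne p}\Z_q^\times$ define
\begin{equation}\label{mu}
\widehat\mu^{\,z}_{N,\uk}(\widehat f)=\frac1{\iota_Nv_Gd(l)}\sum_{\pi:\ \pi_\infty\simeq D_l}m_{\rm cusp}(\pi)\,\tr\pi^{p,\infty}(1_{zK^p(N)})\,\widehat f(\pi_p).
\end{equation}
The automorphic counting measure is $\widehat\mu_{N,\uk}=\widehat\mu^{\,1}_{N,\uk}$; the other values of $z$ serve to separate central characters. Rational scalars act trivially on automorphic forms, so the answer is expressed through
$$f^\natural(g)=\frac1{\iota_N}\sum_{\zeta\in\pm p^{\Z},\ \zeta\equiv z\ (N)}\sgn(\zeta)^{k_1+k_2}f(\zeta g).$$
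Finally, let $u(x)\in G$ be the transvection with entry $x$ in position $(1,3)$. Throughout the paper, implied constants depend at most on $\ve>0$.

\begin{thm}\label{main}
For all $p,N,z,\uk,\kappa$ as above and all $f\in H^{\rm ur}(G(\Q_p))^\kappa$ with $|f|\le1$,
$$\widehat\mu^{\,z}_{N,\uk}(\widehat f)=f^\natural(1)+\frac{b_1}{N^2\,l_1l_2}+\frac{(-1)^{k_2}\,b_2}{l_1^2-l_2^2}
+O\Big(\frac{p^{14\kappa}N^{-3+\ve}}{l_1l_2(l_1-l_2)}\Big).$$
The second term is the contribution of the minimal unipotent class. With an absolute constant $c_1$,
$$b_1=c_1(1+p^{-1})\int_{\Q_p}f^\natural(u(x))\,|x|_p\,dx=O(p^\kappa).$$
The third term is the contribution of the non-central classes with $\gamma^2=\nu(\gamma)>0$. The number $b_2$ is independent of $\uk$, vanishes for $N\ge3$, and is $O(p^{3\kappa/2})$ for $N\le2$.
\end{thm}

For $z=1$ we have $f^\natural(1)=\widehat\mu^{\rm pl}_p(\widehat f)$, unless $f(p^{-m})\ne0$ for some $m\ge1$ with $p^m\equiv\pm1\bmod N$. The equality therefore holds for every $h_{a_1,a_2,a_3}$ except the central ones $h_{m,m,2m}$ with $m\ge1$. It holds for every $f$ once $N>p^{\kappa/2}+1$. In the form of \cite[Theorem 1.1]{KWY}, the result is the following.

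\begin{cor}\label{cor}
Let $f$ be as in Theorem \ref{main}. Then $\widehat\mu_{N,\uk}(\widehat f)-f^\natural(1)\to0$ as $N+k_1+k_2\to\infty$ with $p\nmid N$. Moreover:
\begin{enumerate}
\item (level aspect) For $N>p^{\kappa/2}+1$,
$$\widehat\mu_{N,\uk}(\widehat f)=\widehat\mu^{\rm pl}_p(\widehat f)+A+O(p^{14\kappa}\varphi(N)N^{-3}),\qquad A=O(p^\kappa N^{-2}),$$
where $\varphi$ is Euler's function.
\item (weight aspect) For every $N$,
$$\widehat\mu_{N,\uk}(\widehat f)=f^\natural(1)+B_1+B_2+O\Big(\frac{p^{14\kappa}}{(k_1-k_2+1)(k_1-1)(k_2-2)}\Big),$$
$$B_1=O\Big(\frac{p^\kappa}{(k_1-1)(k_2-2)}\Big),\qquad B_2=O\Big(\frac{p^{3\kappa/2}}{(k_1-k_2+1)(k_1+k_2-3)}\Big),$$
and $B_2=0$ if $N\ge3$.
\end{enumerate}
\end{cor}

\begin{remark}\label{corrections}
Corollary \ref{cor} contains every assertion of \cite[Theorem 1.1]{KWY} except two, and Section \ref{sharp} shows that these two are false as printed. (We always refer to the arXiv version.)

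(a) For fixed $N$ the limit is printed as $\widehat\mu^{\rm pl}_p(\widehat f)$ even for central double cosets. It must be $f^\natural(1)$. The main terms in \cite[Theorems 6.4 and 6.5]{KWY} are central translates of this kind, and correspond to our theorem with $z$ a power of $p$. The same effect of the center appears in \cite{Dalal}.

(b) The bound for $B_2$ is printed with $p^\kappa$. This is true for $N\ge3$, and for all $N$ if the implied constant may depend on $f$. For $N\le2$ and uniform constants, the exponent $3\kappa/2$ cannot be lowered.
\end{remark}

\begin{remark}
The measure $\widehat\mu_{N,\uk}$ is that of \cite[(1.1)]{KWY}, normalized to be positive and to give the unramified dual a mass tending to $1$. We have twisted $\pi$ to be trivial on $A_{G,\infty}$, which absorbs the power of $|\nu|$ in the Dirac measures used there. For $N\le2$, the division by $2$ is made there only on double cosets of square similitude. That amounts to doubling $f$ on the other cosets, and changes neither the main term nor any bound. By linearity, a condition such as $|f|\le1$ is implicit in any uniform estimate.
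\end{remark}

The idea of the proof is to vary the weight. The terms of the geometric side with $M=G$ add up to an expression $\sum_\theta P_\theta(l)e^{il\cdot\theta}$, in which the $P_\theta$ are polynomials. Their parts of degree at least two come from three kinds of classes and give the three main terms. All the difficult quantities lie in the parts of degree at most one, and we never examine them. The frequencies $\theta$ come from algebraic integers of bounded degree, so they are polynomially separated. An elementary inequality then bounds all the $P_\theta$ in terms of the trace itself, for which the trivial bound suffices.

The framework and the discovery of the second main terms are due to \cite{KWY}. As in that paper, the treatment of proper Levi subgroups follows Arthur \cite{A3}. Lemma \ref{ingham} is a variant of Ingham's inequality \cite{Ingham}. Chenevier and Ta\"\i bi \cite{CT} earlier recovered unknown constants of a geometric side from spectral information in many weights, for exact computations in level one. Bounding the coefficients of an expansion by an a priori bound for the whole is also the principle of the polynomial method of \cite{CGTV}. The use of the Serre--Stark theorem for Jacobi and Siegel forms of weight one is taken from \cite{Sk,IS}, and arguing with a least Fourier--Jacobi index goes back to Eichler \cite{Eichler}.

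Section \ref{prelim} fixes the test functions. Section \ref{spec} treats the spectral side; its first two subsections are needed only for $k_2=3$. Section \ref{atf} states the trace formula and describes its archimedean factors, and Section \ref{geom} estimates the geometric side. The main theorem is deduced in Section \ref{proof}. Section \ref{sharp} justifies Remark \ref{corrections}.

\section{Preliminaries on test functions}\label{prelim}
We write $\G(N)\subset Sp_4(\Z)$ and $\G^1(N)\subset SL_2(\Z)$ for the principal congruence subgroups. We write $O_\gamma$ for an orbital integral, $D^M$ for the Weyl discriminant of $M$, and $e(x)=e^{2\pi ix}$.

\subsection{Hecke operators}
Let $n=p^j$ with $j\ge0$. A function $h$ on $G(\A_f)$ is said to be \emph{of type $(n,N)$} if $h=h_p\otimes1_{zK^p(N)}$ for some $z$ as in \eqref{mu}, where $h_p$ is $K_p$-bi-invariant, $|h_p|\le1$, and $h_p$ is supported on
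$$\{g\in G(\Q_p)\cap M_4(\Z_p)\mid\nu(g)\in n\Z_p^\times\}.$$
Such an $h$ is bi-invariant under $K(N)$ and invariant under conjugation by $K$. The number of $K_p$-cosets in the displayed set is the coefficient of $x^j$ in $(1-p^2x^2)\prod_{a=0}^3(1-p^ax)^{-1}$ (see \cite{And}), hence is $O(n^3)$. Thus
\begin{equation}\label{L1}
\|h\|_1\ll n^3\vol K(N),\qquad \vol K(N)\asymp\varphi(N)^{-1}N^{-10}.
\end{equation}
Put
$$\Tr_l(h)=\sum_{\pi:\ \pi_\infty\simeq D_l}m_{\rm cusp}(\pi)\tr\pi_f(h).$$
The operator $\pi_f(h)$ has norm at most $\|h\|_1$ and rank at most $\dim\pi_f^{K(N)}$. This gives the trivial bound
\begin{equation}\label{trivial}
|\Tr_l(h)|\ll n^3\,\Tr_l(1_{K(N)}).
\end{equation}

\subsection{The holomorphic discrete series}
The restriction of $D_l$ to $Sp_4(\R)$ is the sum of a holomorphic discrete series $D_l^+$ and its complex conjugate. By \cite{CD} there is a smooth function $f_l$ on $Sp_4(\R)$, finite under $U(2)$ and supported in a compact set independent of $l$, which has trace $1$ on $D_l^+$ and trace $0$ on every other irreducible tempered representation. We may assume that $f_l(-g)=(-1)^{k_1+k_2}f_l(g)$. Extend $f_l$ to $G(\R)$ so that it is $A_{G,\infty}$-invariant and vanishes where $\nu<0$. Then $f_l$ is a cuspidal function, it is a pseudo-coefficient of $D_l$, and $f_l(1)=d(l)$.

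The character $\Theta_l$ of $D_l$ vanishes where $\nu<0$. On the regular elements of $Sp_4(\R)$ it is given by the following table \cite{Hecht}. Here $y,y_1,y_2$ are real of absolute value less than $1$, and the signs are locally constant and independent of $l$.
\begin{equation}\label{char}
\begin{array}{l|l|l}
\text{elliptic in}&\text{eigenvalues}&|D^G|^{1/2}\,\Theta_l\\ \hline
G&e^{\pm i\theta_1},\ e^{\pm i\theta_2}&\pm2\,C_l(\theta)\\
\text{the Siegel Levi}&(ye^{\pm i\vartheta})^{\pm1}&\pm4\,y^{l_1+l_2}\sin(l_1-l_2)\vartheta\\
\text{the Klingen Levi}&y^{\pm1},\ e^{\pm i\vartheta}&\pm2\,(y^{l_1}\sin l_2\vartheta-y^{l_2}\sin l_1\vartheta)\\
\text{the split torus}&y_1^{\pm1},\ y_2^{\pm1}&\pm2\,(y_1^{l_1}y_2^{l_2}-y_1^{l_2}y_2^{l_1})
\end{array}
\end{equation}
In the first row, $\theta=(\theta_1,\theta_2)$ is the standard coordinate on the diagonal torus of $U(2)$, and
$$C_l(\theta)=\cos(l_1\theta_1+l_2\theta_2)-\cos(l_2\theta_1+l_1\theta_2).$$

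\section{The spectral side and modular forms of weight $(k,1)$}\label{spec}
When $k_2=3$, the function $f_l$ also detects holomorphic forms of weight $(k_1,1)$. We show that there are few of them.

\subsection{Jacobi forms of weight one}
For $s\ge1$ let $\Th_s$ be the space with basis
$$\vartheta_{s,\mu}(\tau,w)=\sum_{r\equiv\mu\ (2s)}e\Big(\frac{r^2}{4s}\tau+rw\Big),\qquad\mu\in\Z/2s\Z.$$
We recall the theta decomposition (\cite[\S5]{EZ}, \cite{Sk}). The metaplectic cover of $SL_2(\Z)$ acts unitarily on $\Th_s$. Its two standard generators act by the diagonal matrix $(e(\mu^2/4s))_\mu$ and by a multiple of the finite Fourier transform. If $N\mid s$, a Jacobi form of weight $j$ and index $s$ on $\G^1(N)$ is uniquely of the form $\sum_\mu H_\mu(\tau)\vartheta_{s,\mu}$, where the $H_\mu$ are modular forms of weight $j-\frac12$ on $\G^1(4s)$.

\begin{lem}\label{jacobi}
If $N\mid s$, the space $J_{1,s}$ of Jacobi forms of weight $1$ and index $s$ on $\G^1(N)$ has dimension $O(N^2s^\ve)$.
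\end{lem}
\begin{proof}
Put $R=4s$. For a form in $J_{1,s}$, each $H_\mu(R\tau)$ has weight $\frac12$ on $\G_1(R^2)$. By the Serre--Stark theorem \cite{SS}, it is a linear combination of series $\sum_{x\in\Z}\chi(x)e(tx^2\tau)$, where $\chi$ is a Dirichlet character of conductor $c$ and $4c^2t\mid R^2$. Now $c\mid R$, and
$$\sum_{x\equiv a\ (R)}e(tx^2\tau/R)=\vartheta_{tR,2ta}(\tau,0).$$
Hence $J_{1,s}$ lies in the image of the equivariant map
$$\bigoplus_{t\mid R^2}\Th_{tR}\otimes\Th_s\ \ni\ \vartheta\otimes\vartheta'\longmapsto\vartheta(\tau,0)\vartheta'(\tau,w).$$
Let $\G$ be the metaplectic cover of $\G^1(N)$. Complete reducibility, and the Cauchy--Schwarz inequality applied to multiplicities, give
$$\dim J_{1,s}\le\sum_{t\mid R^2}\dim(\Th_{tR}\otimes\Th_s)^\G\le\sum_{t\mid R^2}\big(\dim\End_\G\Th_{tR}\cdot\dim\End_\G\Th_s\big)^{1/2}.$$
It remains to show that $\dim\End_\G\Th_m\ll N^2m^\ve$ for every $m$.

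Put $X\vartheta_{m,\mu}=\vartheta_{m,\mu+1}$ and $Y\vartheta_{m,\mu}=e(\mu/2m)\vartheta_{m,\mu}$. The operators $X^aY^b$, $(a,b)\in(\Z/2m\Z)^2$, form a basis of $\End\Th_m$. One checks on the two generators that conjugation permutes the lines $\C X^aY^b$ through the linear action of $SL_2(\Z)$ on $(a,b)$. So $\dim\End_\G\Th_m$ is at most the number of $\G^1(N)$-orbits on $(\Z/2m\Z)^2$. The $SL_2(\Z)$-orbits are represented by the vectors $(a,0)$ with $a\mid2m$. Each such vector is fixed by an elementary matrix, which has order $N$ modulo $N$. Its orbit therefore splits into at most $|SL_2(\Z/N\Z)|/N\le N^2$ orbits of $\G^1(N)$.
\end{proof}

\subsection{Siegel modular forms of weight $(k,1)$}
Let $k\ge3$. An element of $M_{(k,1)}(\G(N))$ is a holomorphic function $F(Z,v)$ of $Z$ in the Siegel half space, which is a homogeneous polynomial of degree $k-1$ in $v={}^t(v_1,v_2)$, and which is invariant under $\G(N)$ for the action
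$$(F|g)(Z,v)=\det(CZ+D)^{-1}F\big(gZ,{}^t(CZ+D)^{-1}v\big),\qquad g=\begin{pmatrix}*&*\\C&D\end{pmatrix}.$$
Write
$$F=\sum_{T\ge0}a(T,v)\,e(\tr TZ),\qquad T=\begin{pmatrix}t&r/2\\r/2&m\end{pmatrix},\qquad Z=\begin{pmatrix}\tau&w\\w&\tau'\end{pmatrix},$$
with $t,r,m\in N^{-1}\Z$, and put $T[v]={}^tvTv$. For $U\in GL_2(\Z)$, the coefficient of $F|\diag(U,{}^tU^{-1})$ at ${}^tUTU$ is $\pm a(T,Uv)$.

\begin{lem}\label{harmonic}
If $F$ is a cusp form, then $\Delta_Ta(T,v)=0$, where $\Delta_T=m\partial_{v_1}^2-r\partial_{v_1}\partial_{v_2}+t\partial_{v_2}^2$.
\end{lem}
\begin{proof}
The components of the lift of $F$ to $Sp_4(\R)$ span a $U(2)$-type $V$ of weight $(k,1)$ which is killed by $\mathfrak p^-$. For a cusp form $x$ of $U(2)$-type $(\mu_1,\mu_2)$, the suitably scaled Casimir operator satisfies
$$\langle\Omega x,x\rangle=\big((\mu_1-1)^2+(\mu_2-2)^2-5\big)\|x\|^2-\sum_\alpha\|X_\alpha x\|^2$$
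for a basis $X_\alpha$ of $\mathfrak p^-$. The scalar in this formula is the same for $(k,1)$ and for $(k,3)$. So a vector $x\in\mathfrak p^+V$ of type $(k,3)$ is killed by $\mathfrak p^-$. It is then orthogonal to $\mathfrak p^+V$, and hence zero.

Classically, $\mathfrak p^+$ acts by $F\mapsto\partial F/\partial Z+L(Y^{-1})F$, where $Y={\rm Im}\,Z$ and $L$ is linear \cite{Shimura}. The $T$-th Fourier coefficient of $\partial F/\partial Z$ is $2\pi i\,T\otimes a(T,\cdot)$, and the projection to the type $(k,3)$ is the contraction $T\otimes P\mapsto\Delta_TP$. Take the $T$-th Fourier coefficient of the projection, divide by $e(\tr TZ)$, and let $Y^{-1}\to0$.
\end{proof}

\begin{prop}\label{weightone}
For $k\ge3$ and $N\ge1$ we have $\dim M_{(k,1)}(\G(N))\ll kN^7+N^{7+\ve}$.
\end{prop}
\begin{proof}
Expand
$$F=\sum_{m\ge0}\sum_{j=0}^{k-1}\phi_{m,j}(F)(\tau,w)\,e(m\tau')\,v_1^jv_2^{k-1-j}.$$
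The Jacobi group $\G^J\subset Sp_4(\Z)$ acts on $v$ by substitutions of the form $(v_1,v_2)\mapsto(v_1/(c\tau+d),\,v_2+*\,v_1)$. Hence, if $\phi_{m,j'}(F)=0$ for all $j'<j$, then
\begin{equation}\label{FJ}
\phi_{m,j}(F|\beta)=\phi_{m,j}(F)|_{j+1,m}\,\beta\qquad(\beta\in\G^J).
\end{equation}
In that case $\phi_{m,j}(F)(\tau,Nw)$ is a Jacobi form of weight $j+1$ and index $mN^2$ on $\G^1(N)$. Let $\mathcal R$ represent $\G(N)\bs Sp_4(\Z)/\G^J$. Then
$$|\mathcal R|=|Sp_4(\Z/N\Z)|\,/\,(N^3|SL_2(\Z/N\Z)|)\le N^4.$$
The Siegel operators at the $g\in\mathcal R$ take values in $M_k(\G^1(N))$, which has dimension $O(kN^3)$. So the cusp forms have codimension $O(kN^7)$.

We claim that a nonzero cusp form $F$ has $\phi_{m,0}(F|g)\ne0$ for some $g\in Sp_4(\Z)$ and some $0<m<3$. By \eqref{FJ} we may then take $g\in\mathcal R$. There are fewer than $3N$ values of $m$, so Lemma \ref{jacobi} bounds the dimension of the space of cusp forms by $O(N^4\cdot N\cdot N^{2+\ve})$, as required.

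To prove the claim, let $\mathcal T$ be the set of all $T$ which occur in some $F|g$ with $g\in Sp_4(\Z)$. It is stable under $GL_2(\Z)$. Let $m>0$ be the least lower right entry of an element of $\mathcal T$. Replace $F$ by a translate in which this index occurs, and let $j$ be minimal with $\phi_{m,j}(F)\ne0$. As $m\ne0$, a nonzero polynomial killed by $\Delta_T$ is not divisible by $v_1^2$. Thus $j\le1$ by Lemma \ref{harmonic}.

Let $H$ be a nonzero theta coefficient of $\phi_{m,j}(F)(\tau,Nw)$. Its weight is at most $\frac32$. By the valence formula, $H|\beta$ contains a term $e(x\tau)$ with $x\le\frac32\cdot\frac1{12}=\frac18$ for some $\beta\in SL_2(\Z)$. By \eqref{FJ}, $H|\beta$ is a combination of the theta coefficients of $\phi_{m,j}(F|\beta)(\tau,Nw)$. Hence $\mathcal T$ contains a matrix $T$ with lower right entry $m$ and with $t-r^2/4m\le\frac18$. Using $GL_2(\Z)$ we may assume that $|r|\le m$. By the minimality of $m$ we get $m\le t\le\frac18+\frac m4$, and so
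$$|r|\le m\le t\le\tfrac16.$$

Replace $F$ by a translate with $a(T,\cdot)\ne0$, and write $T[v]=t(v_1-\eta v_2)(v_1-\bar\eta v_2)$. By Lemma \ref{harmonic},
$$a(T,v)=\alpha\,(v_1-\eta v_2)^{k-1}+\alpha'\,(v_1-\bar\eta v_2)^{k-1}.$$
Consider the integers $b$ with $a(T,{}^t(b,1))=0$. The corresponding numbers $(b-\eta)/(b-\bar\eta)$ are distinct and have the same $(k-1)$-th power. They lie in the imaginary quadratic field $\Q(\eta)$, which contains at most six roots of unity. Hence $a(T,v)\ne0$ for one of the seven vectors $v={}^t(b,1)$ with $|b|\le3$, and $T[v]\le\frac{13}6<3$. Take $U\in SL_2(\Z)$ with second column $v$. Then $\phi_{T[v],0}(F|\diag(U,{}^tU^{-1}))\ne0$, which proves the claim.
\end{proof}

\subsection{The discrete spectrum}
Let $I(f_lh)$ be the trace of $f_l\otimes h$ on $L^2_{\rm disc}(G(\Q)A_{G,\infty}\bs G(\A))$.

\begin{prop}\label{spectral}
If $h$ is of type $(n,N)$, then $I(f_lh)=\Tr_l(h)+O(n^3N^{-3+\ve}l_1)$.
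\end{prop}
\begin{proof}
By Hiraga \cite{Hiraga} (see also \cite{Wak}), the irreducible unitary representations $\sigma\not\simeq D_l^+$ of $Sp_4(\R)$ with $\tr\sigma(f_l)\ne0$ are the lowest weight module of weight $(k_1,1)$ if $k_2=3$, and the trivial representation if $\uk=(3,3)$. In both cases the trace is $-1$. A discrete automorphic representation which is tempered at infinity is cuspidal \cite{Wallach}, so $D_l^+$ contributes $\Tr_l(h)$.

The quotient $G(\Q)A_{G,\infty}\bs G(\A)/K(N)$ consists of $\varphi(N)$ copies of $\G(N)\bs Sp_4(\R)$. So the exceptional $\sigma$ contribute at most
$$\|h\|_1\,\varphi(N)\,\big(1+\dim M_{(k_1,1)}(\G(N))\big).$$
Now apply \eqref{L1} and Proposition \ref{weightone}.
\end{proof}

\section{The invariant trace formula and its archimedean factors}\label{atf}

\subsection{The trace formula}
Let $S$ be a finite set of places containing $\infty$ and the divisors of $pN$, sufficiently large in terms of $h$. As $f_l$ is cuspidal and $D_l$ has regular infinitesimal character, the invariant trace formula (\cite{A2}, \cite[\S\S3, 6]{A3}) takes the form
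\begin{equation}\label{TF}
I(f_lh)=\sum_M\frac{|W^M|}{|W^G|}\sum_\gamma a^M(S,\gamma)\,\Phi_M(\gamma,f_l)\,O^M_\gamma(h_M).
\end{equation}
Here $M$ runs over the Levi subgroups containing the diagonal torus, and $W^M$ is the Weyl group. The element $\gamma$ runs over finitely many $(M,S)$-equivalence classes in $M(\Q)$, whose eigenvalues are units outside $S$. Both $S$ and this finite set can be chosen independently of $l$, because the $f_l$ are supported in a fixed compact set modulo $A_{G,\infty}$. The last factor is the orbital integral, at the finite places of $S$, of
$$h_M(m)=\delta_P(m)^{1/2}\int_{U_P(\A_f)}h(mx)\,dx,$$
where $P=MU_P$ is a parabolic subgroup. Finally $\Phi_M=|D^M|^{-1/2}I_M$, where $I_M$ is Arthur's invariant distribution on $G(\R)$. In particular $\Phi_G(\gamma,f_l)=O_\gamma(f_l)$.

Of the global coefficients we use only two defining properties \cite{A1}. First, $a^G(S,\zeta\gamma)=a^G(S,\gamma)$ for central $\zeta$. Second, for semisimple elliptic $\gamma$, the coefficient $a^M(S,\gamma)$ is $\vol(M_\gamma(\Q)\bs M_\gamma(\A)^1)$, and the orbital integral may then be taken over $\A_f$.

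The latter terms have a classical form. Let $H$ be $G$ or $GL_2$, with derived group $H'$. Let $\phi\in C_c^\infty(H(\A_f))$ be invariant under conjugation by $H(\widehat\Z)$, and let $\gamma\in H(\Q)$ be semisimple and elliptic over $\R$. Since $H(\A)=H(\Q)H(\R)^\circ H(\widehat\Z)$, unfolding gives
\begin{equation}\label{unfold}
\vol(H_\gamma(\Q)\bs H_\gamma(\A)^1)\,O_\gamma(\phi)=c\sum_{\gamma'}\phi(\gamma')\vol(H'(\Z)_{\gamma'}\bs H'(\R)_{\gamma'}).
\end{equation}
Here $\gamma'$ runs over the $H'(\Z)$-classes in the rational class of $\gamma$. The real centralizers fall into finitely many conjugacy classes. We fix Haar measures on these once and for all, and then $c>0$ depends only on the class of the centralizer.

For $G$-regular $\gamma\in M(\R)$, Arthur's formula \cite[\S4]{A3} states that
\begin{equation}\label{regular}
I_M(\gamma,f_l)=\begin{cases}c_M|D^G(\gamma)|^{1/2}\Theta_l(\gamma)&\text{if $\gamma$ is elliptic in $M(\R)$,}\\0&\text{otherwise,}\end{cases}
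\end{equation}
with $c_M\ne0$ independent of $l$. The next two lemmas pass to singular $\gamma$.

\subsection{Orbital integrals as functions of the weight}
Let $\gamma=\sigma u$ be the Jordan decomposition of $\gamma\in G(\R)$, and put $r(\gamma)=\frac12(\dim G_\gamma-3)\le4$. We use the following theorem of Harish-Chandra (see \cite[Appendix]{A3}). There are finitely many chambers $\mathfrak c_j$ in Cartan subalgebras of $\mathfrak g_\sigma(\R)$, and differential operators $\partial_j$ with constant coefficients, such that
\begin{equation}\label{limit}
O_\gamma(\phi)=\sum_j\ \lim_{X\to0,\ X\in\mathfrak c_j}\partial_j\Big(|D^G(\sigma e^X)|^{1/2}O_{\sigma e^X}(\phi)\Big)
\end{equation}
for all test functions $\phi$.

One may take the $\partial_j$ homogeneous of degree $r(\gamma)$. Indeed, descent turns \eqref{limit} into the same identity for the orbit $\mathcal O$ of $\log u$ in $\mathfrak g_\sigma(\R)$. Replacing the test function $\psi(X)$ by $\psi(tX)$ multiplies the left side by $t^{-\dim\mathcal O/2}$. It multiplies the part of degree $d$ of the right side by $t^{d-r(\sigma)}$. So only $d=r(\sigma)-\frac12\dim\mathcal O=r(\gamma)$ contributes.

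If $\gamma$ is semisimple and elliptic, one chamber in an elliptic Cartan subalgebra suffices, and the operator is a nonzero multiple of the product of the positive coroots of $G_\gamma$ \cite{HC}. For other $\gamma$ we do not need to know the $\partial_j$.

\begin{lem}\label{real}
For every $\gamma\in G(\R)$ we have
$$O_\gamma(f_l)=\sum_\theta P_{\gamma,\theta}(l)\,e^{il\cdot\theta},$$
where the $P_{\gamma,\theta}$ are homogeneous polynomials of degree $r(\gamma)$. The sum is empty if $\nu(\gamma)<0$. Otherwise it runs over the $\theta\in(\R/2\pi\Z)^2$ such that $\nu(\gamma)^{-1/2}\gamma$ has eigenvalues $e^{\pm i\theta_1},e^{\pm i\theta_2}$.

Suppose that $O_\gamma(f_l)$ is not identically zero, and that $r(\gamma)\ge2$ or $\sigma$ is central. Then one of the following holds, with constants $c$ and $c'\ne0$:
\begin{enumerate}
\item[(i)] $\gamma=\zeta$ is central, $r(\gamma)=4$, and $O_\gamma(f_l)=\sgn(\zeta)^{k_1+k_2}d(l)$;
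\item[(ii)] $\gamma$ is conjugate to $\zeta u(1)$, $r(\gamma)=2$, and $O_\gamma(f_l)=c\,\sgn(\zeta)^{k_1+k_2}(l_1^2-l_2^2)$;
\item[(iii)] $\gamma^2=\nu(\gamma)>0$, $\tr\gamma=0$, $r(\gamma)=2$, and $O_\gamma(f_l)=c'\,((-1)^{l_2}-(-1)^{l_1})\,l_1l_2$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{limit}, \eqref{regular} and \eqref{char}, $O_\gamma(f_l)$ is a fixed linear combination of derivatives of $C_l$ of order $r(\gamma)$, taken at the indicated points $\theta$. This proves the first assertion.

Let $\sigma$ be central; we may assume $\sigma=1$. The unipotent classes have dimensions $0,4,6,8$, so $r(\gamma)=4,2,1,0$. Since
$$C_l(\theta)=-\tfrac12(l_1^2-l_2^2)(\theta_1^2-\theta_2^2)+(\text{terms of order at least }4\text{ in }\theta),$$
the last two give zero. The class of dimension $4$ gives a multiple of $l_1^2-l_2^2$.

Let $\sigma$ be elliptic and non-central. Then $r(\sigma)$ is the number of the roots $2\theta_1,2\theta_2,\theta_1\pm\theta_2$ which vanish modulo $2\pi$. This number is at most $1$, unless $\theta=(0,\pi)$ or $(\pi,0)$, when it is $2$. As $r(\gamma)<r(\sigma)$ for $u\ne1$, only case (iii) remains. There the operator is a nonzero multiple of $\partial^2/\partial\theta_1\partial\theta_2$, which gives the stated value.
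\end{proof}

\subsection{Proper Levi subgroups}
\begin{lem}\label{reallevi}
Let $M\ne G$ and $\gamma\in M(\R)$. Then $\Phi_M(\gamma,f_l)=0$ unless $\gamma$ is semisimple and elliptic in $M(\R)$, and in that case $\Phi_M(\gamma,f_l)\ll l_1$.
\end{lem}
\begin{proof}
We use two general properties of $I_M$ (\cite[I, \S\S2, 8]{A2}), in the same way as \cite[\S5]{A3}.
\begin{enumerate}
\item[(a)] Since $f_l$ is cuspidal, $I_M(\gamma,f_l)=\lim_{a\to1}I_M(a\gamma,f_l)$, where $a$ is in general position in the center of $M(\R)$.
\item[(b)] In an invariant neighborhood of a semisimple $\sigma$ with $G_\sigma\subset M$, the function $\Phi_M(\cdot,f_l)$ is the orbital integral of some $\phi\in C_c^\infty(M(\R))$.
\end{enumerate}
By (a) we may assume that $G_\sigma\subset M$. If $\gamma$ is $G$-regular, the lemma follows from \eqref{regular} and \eqref{char}, because $|D^M|^{1/2}$ is $1$ or $2|\sin\vartheta|$ on elliptic elements.

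Otherwise $M\simeq GL_2\times GL_1$ and $\sigma$ is central in $M$. Let $\rho_\vartheta$ be the rotation by $\vartheta$ in $SL_2(\R)$, and put $F(\vartheta)=I_M(\sigma\rho_\vartheta,f_l)$ for small $\vartheta>0$. Apply the limit formulas for $SL_2(\R)$ \cite[XI.3]{Knapp} to the function $\phi$ in (b). They show that $\Phi_M(\sigma u,f_l)$ is a constant times $F(0^+)$ if $u\ne1$, and a constant times $F'(0^+)$ if $u=1$. By \eqref{char}, $F(0^+)=0$ and $F'(0^+)\ll l_1$.
\end{proof}

\section{Estimation of the geometric side}\label{geom}
In this section $h=h_p\otimes1_{zK^p(N)}$ is of type $(n,N)$.

\subsection{The terms with $M\ne G$}
\begin{prop}\label{levi}
The sum of the terms with $M\ne G$ in \eqref{TF} is independent of $S$, and is $O(n^9N^{-3}l_1)$.
\end{prop}
\begin{proof}
By Lemma \ref{reallevi} only semisimple elliptic $\gamma$ occur, and their terms do not depend on $S$.

If $h(mx)\ne0$, then $m$ is integral and $\nu(m)\in n\widehat\Z^\times$. Hence $nm^{-1}$ and $nx$ are integral, and $x\equiv1\bmod N$. The Haar measure of $U_P$ is the additive measure in three or four of the matrix entries, so these $x$ have measure at most $n^4N^{-3}$. Also $\delta_P(m)\le n^3$, since $\delta_P$ is the absolute value of $\nu^{-3}$ times an integral polynomial in the entries of $m$. Therefore $|h_M|\le n^{11/2}N^{-3}1_{X_M}$, where $X_M$ is the set of integral $m\in M(\A_f)$ with $\nu(m)\in n\widehat\Z^\times$.

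It remains to check that $\sum_\gamma a^M(S,\gamma)O^M_\gamma(1_{X_M})\ll n^{7/2}$, the sum being over the semisimple $\gamma$ which are elliptic over $\R$. For the torus this is clear, because the entries of $\gamma$ divide $n$. For $M\simeq GL_2\times GL_1$ write $\gamma=(g,t)$, so that $t\mid n$ and $d=\det g$ divides $n^2$. By \eqref{unfold}, the sum for given $d$ and $t$ is at most a constant times the number of $SL_2(\Z)$-classes of integral matrices of determinant $d$ which are scalar or have trace $s$ with $s^2<4d$. For each such $s$, the classes correspond to classes of definite binary quadratic forms of discriminant $s^2-4d$, and there are $O(d)$ reduced forms. So the sum for given $d,t$ is $O(d^{3/2})$. Summing over $d$ and $t$ gives $O(n^3\log2n)$.
\end{proof}

Let $E_h(l)$ be the sum of the terms with $M=G$. By Propositions \ref{spectral} and \ref{levi}, it is independent of $S$, and
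\begin{equation}\label{E}
\Tr_l(h)=E_h(l)+O(n^9N^{-3+\ve}l_1).
\end{equation}

\subsection{Exponential polynomials}
For $\theta\in(\R/2\pi\Z)^2$ put $x_j=2\sqrt n\cos\theta_j$. Let $\Sigma_n$ be the set of $\theta$ for which $x_1+x_2$ and $x_1x_2$ are integers.

\begin{lem}\label{freq}
\begin{enumerate}
\item We have $E_h(l)=\sum_{\theta\in\Sigma_n}P_\theta(l)e^{il\cdot\theta}$ with $\deg P_\theta\le4$. The homogeneous parts of degree $r$ make up the contribution of the classes with $r(\gamma)=r$.
\item The set $\Sigma_n$ has $O(n^{3/2})$ points, at mutual distance at least $1/(128n^2)$.
\item If a class with non-central semisimple part contributes, then $N\le2\sqrt n$. If a class as in Lemma \ref{real}(iii) contributes, then $N\le2$.
\end{enumerate}
\end{lem}
\begin{proof}
A contributing $\gamma$ has $\nu(\gamma)=n$ and an integral characteristic polynomial. By Lemma \ref{real} this polynomial is $(X^2-x_1X+n)(X^2-x_2X+n)$, and (1) follows.

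There are $O(n^{1/2}\cdot n)$ possible pairs $(x_1+x_2,x_1x_2)$, and each comes from at most eight points $\theta$. Let $\mathcal X$ be the set of algebraic integers of degree at most $2$ with all conjugates in $[-2\sqrt n,2\sqrt n]$. It contains $x_1$, $x_2$ and $\pm2\sqrt n$. A nonzero difference of two elements of $\mathcal X$ has degree at most $4$ and a nonzero integral norm, so its absolute value is at least $(4\sqrt n)^{-3}$. Hence the angles $\vartheta\in[0,\pi]$ with $2\sqrt n\cos\vartheta\in\mathcal X$ are at least $1/(128n^2)$ apart. They include $0$ and $\pi$, so the same holds on the whole circle. This proves (2).

Choose $z_0\in\Z$ with $z_0\equiv z\bmod N$. The characteristic polynomial of $(\gamma-z_0)/N$ is integral at every prime. So if $\lambda\ne\lambda'$ are eigenvalues of $\gamma$, then $(\lambda-\lambda')/N$ is a nonzero algebraic integer. All its conjugates have absolute value at most $2\sqrt n/N$, whence $N\le2\sqrt n$. In case (iii) it equals $\pm2\sqrt n/N$. Then $N^2\mid4n$, and so $N\mid2$.
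\end{proof}

The following inequality takes the place of all estimates for the remaining global coefficients and orbital integrals.

\begin{lem}\label{ingham}
There is an absolute constant $C\ge1$ with the following property. Let $\Sigma\subset(\R/2\pi\Z)^2$ have mutual distances at least $\delta$, where $0<\delta\le1$. Let $E(l)=\sum_{\theta\in\Sigma}P_\theta(l)e^{il\cdot\theta}$ with $\deg P_\theta\le4$. Then every coefficient of every $P_\theta$ is $O(B)$, where
$$B=\max\{|E(l)|\ :\ l\in\Z^2,\ 0<l_2<l_1<C/\delta\}.$$
In particular, the values of $E$ at the integer points with $0<l_2<l_1$ determine the $P_\theta$.
\end{lem}
\begin{proof}
Fix a nonzero smooth function $W\ge0$ with compact support in the triangle $0<x_2<x_1<1$. Then $\|Q\|^2=\int W|Q|^2$ defines a norm on the finite-dimensional space of polynomials of degree at most $4$. Integrating by parts, we have
$$\int_{\R^2}W(x)Q(x)\overline{Q'(x)}\,e^{ix\cdot y}\,dx\ll\|Q\|\,\|Q'\|\,|y|^{-3}$$
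for any two such polynomials $Q,Q'$. Put $L=C/\delta$ and $Q_\theta(x)=P_\theta(Lx)$. Choose $\theta_0$ so that $X=\|Q_{\theta_0}\|$ is maximal. Poisson summation gives
$$L^{-2}\sum_{l\in\Z^2}W(l/L)\,\overline{P_{\theta_0}(l)}\,e^{-il\cdot\theta_0}E(l)=X^2+O\Big(X^2L^{-3}\sum_{y\ne0}|y|^{-3}\Big),$$
where $y$ runs over the preimage of $\Sigma-\theta_0$ in $\R^2$. This set contains $0$ and has mutual distances at least $\delta$, so $\sum_{y\ne0}|y|^{-3}\ll\delta^{-3}$. For $C$ large, the right side therefore has absolute value at least $X^2/2$. The left side is $O(XB)$, so $X\ll B$. Thus the coefficients of every $Q_\theta$ are $O(B)$. Those of $P_\theta$ are no larger, since $L\ge1$.
\end{proof}

\subsection{The classes with central semisimple part}
\begin{prop}\label{central}
There is an absolute constant $c_0$ such that these classes contribute to $E_h(l)$ exactly
$$\sum_{\zeta\in\pm p^\Z,\ \zeta\equiv z\ (N)}\sgn(\zeta)^{k_1+k_2}\Big(v_Gd(l)\,h_p(\zeta)+c_0\frac{l_1^2-l_2^2}{N^2}(1+p^{-1})\int_{\Q_p}h_p(\zeta u(x))\,|x|_p\,dx\Big).$$
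\end{prop}
\begin{proof}
Only cases (i) and (ii) of Lemma \ref{real} occur, and (i) gives the first term. The nontrivial transvections form a single class over $\Q$ and over each $\Q_q$. On functions invariant under conjugation by $K_q$, the invariant measure on this class is a multiple of $\phi\mapsto\int_{\Q_q}\phi(u(x))|x|_q\,dx$.

Write the term of $u(1)$ for the test function $1_K$ as $c_0(l_1^2-l_2^2)$. This is the quadratic part of the polynomial $P_{(0,0)}$ attached to $E_{1_K}$. Since $E_{1_K}$ is independent of $S$, so is $c_0$, by the last assertion of Lemma \ref{ingham}.

Now take $S$ large enough for both $h$ and $1_K$. As $a^G(S,\zeta u(1))=a^G(S,u(1))$, the term of $\zeta u(1)$ for $h$ is $\sgn(\zeta)^{k_1+k_2}c_0(l_1^2-l_2^2)$ times the product of the ratios
$$\int_{\Q_q}h_q(\zeta u(x))\,|x|_q\,dx\ \Big/\int_{\Z_q}|x|_q\,dx.$$
The product over $q\ne p$ is $N^{-2}$ if $\zeta\in\pm p^\Z$ and $\zeta\equiv z\bmod N$, and is $0$ otherwise. At $p$ the denominator is $(1+p^{-1})^{-1}$.
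\end{proof}

\subsection{The classes with $\gamma^2=\nu(\gamma)$}
An element as in Lemma \ref{real}(iii) is self-adjoint for the symplectic form. The integral self-adjoint matrices of trace zero are
$$\gamma_x=\begin{pmatrix}x_0&x_1&0&x_3\\x_2&-x_0&-x_3&0\\0&-x_4&x_0&x_2\\x_4&0&x_1&-x_0\end{pmatrix}\quad(x\in\Z^5),\qquad\gamma_x^2=Q(x):=x_0^2+x_1x_2+x_3x_4.$$
By \eqref{unfold}, these classes contribute
\begin{equation}\label{V}
c_2\big((-1)^{l_2}-(-1)^{l_1}\big)l_1l_2\,V(h),\qquad V(h)=\sum_xh(\gamma_x)\vol\big(Sp_4(\Z)_{\gamma_x}\bs Sp_4(\R)_{\gamma_x}\big).
\end{equation}
Here $c_2\ne0$ is absolute, and $x$ runs over the $Sp_4(\Z)$-orbits of solutions of $Q(x)=n$. Geometrically, $V(h)$ is a weighted sum of volumes of Humbert surfaces (cf.\ \cite{vdG}).

\begin{prop}\label{humbert}
We have $V(h)=0$ for $N\ge3$, and $V(h)\ll n^{3/2}$ in general. If $N\le2$, $n\equiv1\bmod4$, and $h_p=1$ on all integral elements with similitude in $n\Z_p^\times$, then $V(h)\gg n^{3/2}$.
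\end{prop}
\begin{proof}
The first assertion follows from Lemma \ref{freq}(3). For $N\le2$, let $V_N(n)$ be the value of $V(h)$ when $h_p$ is the full characteristic function. In general $|V(h)|\le V_1(n)$. Since $Sp_4={\rm Spin}(Q)$, Siegel's mass formula for indefinite forms \cite{Siegel} states that $V_N(n)$ is a positive constant, independent of $n$, times
$$n^{3/2}\prod_q\alpha_q,\qquad\alpha_q=\lim_{e\to\infty}q^e\vol\{x\in\Z_q^5\mid\gamma_x\equiv1\bmod N\Z_q,\ Q(x)\equiv n\bmod q^e\}.$$
Let $q\nmid N$. The pair $(x_1,x_3)$ generates the ideal $q^a\Z_q$ with probability $(1-q^{-2})q^{-2a}$, and then $x_1x_2+x_3x_4$ is uniformly distributed in that ideal. Hence
$$\alpha_q=(1-q^{-2})\sum_{a\ge0}q^{-a}\vol\{x_0\in\Z_q\mid x_0^2\equiv n\bmod q^a\}.$$
The last volume is $1$ for $a=0$ and at most $2/q$ for $a\ge1$. Thus $1-q^{-2}\le\alpha_q\le1+4q^{-2}$. If $q=N=2$, the congruence says that $x_0$ is odd and that $x_j=2y_j$ for $j\ge1$. For $n\equiv1\bmod4$, the same argument applied to $y_1y_2+y_3y_4=(n-x_0^2)/4$ gives $\alpha_2\ge3/32$. Both bounds follow.
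\end{proof}

\subsection{The remaining classes}
\begin{prop}\label{rest}
The classes with $r(\gamma)\le1$ contribute $O(n^{14}N^{-3}l_1)$ to $E_h(l)$.
\end{prop}
\begin{proof}
We first note that $\Tr_l(1_{K(N)})\ll l_1^4$, uniformly in $N$. Apply \eqref{E} with $n=1$. For $N\ge3$, Lemma \ref{freq}(3) shows that $E_{1_{K(N)}}$ is the expression in Proposition \ref{central}. For $N=1,2$, we have two fixed exponential polynomials of degree at most $4$.

The trivial bound \eqref{trivial}, together with \eqref{E}, now gives
$$E_h(l)\ll n^3l_1^4+n^9l_1$$
for all integers $l_1>l_2>0$. (No parity condition has been used in Sections \ref{prelim}--\ref{geom}.) Apply Lemma \ref{ingham} with $\delta=1/(128n^2)$. It shows that every coefficient of every $P_\theta$ is $O(n^{11})$. By Lemma \ref{freq}(1) and (2), the contribution in question is $O(n^{3/2}\cdot n^{11}l_1)$.

By Lemma \ref{real}, this contribution comes only from classes with non-central semisimple part. By Lemma \ref{freq}(3) it therefore vanishes unless $1\le8n^{3/2}N^{-3}$, and the proposition follows.
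\end{proof}

\section{Proof of the main theorem}\label{proof}
Write $f=\sum_{j=0}^\kappa f_j$, where $f_j$ is supported on $|\nu|_p=p^j$. Put
$$h^{(j)}(g)=(f_j\otimes1_{zK^p(N)})(p^{-j}g).$$
This function is of type $(p^j,N)$, with $p^jz$ in place of $z$. Positive rational scalars act trivially on each $\pi_f$ in \eqref{mu}, so
$$\widehat\mu^{\,z}_{N,\uk}(\widehat f)=\frac1{\iota_Nv_Gd(l)}\sum_{j=0}^\kappa\Tr_l(h^{(j)}).$$
We insert \eqref{E}. By Lemma \ref{real}, every contributing class is covered by Proposition \ref{central}, by \eqref{V}, or by Proposition \ref{rest}.

Proposition \ref{central} gives $f^\natural(1)+b_1/(N^2l_1l_2)$, with $c_1=6c_0/v_G$. If $f(\zeta u(x))\ne0$ for some $\zeta\in\pm p^\Z$, then $\zeta=\pm p^{-m}$ with $0\le2m\le\kappa$, and $|x|_p\le p^m$. Hence $b_1\ll\sum_{0\le2m\le\kappa}p^{2m}\ll p^\kappa$.

The terms \eqref{V} vanish for $N\ge3$. For $N\le2$ the sum $l_1+l_2$ is odd, so they give $(-1)^{k_2}b_2/(l_1^2-l_2^2)$, where
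\begin{equation}\label{b2}
b_2=\frac{6c_2}{v_G}\sum_{j=0}^\kappa V(h^{(j)})\ll p^{3\kappa/2}
\end{equation}
by Proposition \ref{humbert}.

The errors in \eqref{E} and in Proposition \ref{rest} add up to $O(p^{14\kappa}N^{-3+\ve}l_1/d(l))$. Since $l_1/d(l)\le6/(l_1l_2(l_1-l_2))$, Theorem \ref{main} is proved.

For Corollary \ref{cor}, let both $A$ and $B_1$ be the second term of the theorem, and let $B_2$ be the third. Take $\ve=\frac12$ and use $\varphi(N)\gg N^{1/2}$. The condition $N>p^{\kappa/2}+1$ forces $N\ge3$ and $f^\natural(1)=f(1)$. This gives (1) and (2). Finally, every term of the theorem after the first is $O(p^{14\kappa}N^{-2}l_1^{-1})$, which gives the limit. \qed

\section{Necessity of the two corrections}\label{sharp}
\begin{prop}
\begin{enumerate}
\item For every $N$ and every $p\nmid N$, there is an $f$ such that $\widehat\mu_{N,\uk}(\widehat f)$ does not tend to $\widehat\mu^{\rm pl}_p(\widehat f)$ as $k_1+k_2\to\infty$.
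\item For $N\le2$ and $\alpha<\frac32$, Corollary \ref{cor}(2) becomes false if $p^{3\kappa/2}$ is replaced by $p^{\alpha\kappa}$. This is so for any choice of $B_1$ and $B_2$, and for any power of $p$ in the error term.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Choose $m\ge1$ with $p^m\equiv1\bmod N$, and let $f=h_{m,m,2m}$, the characteristic function of $p^{-m}K_p$. Then $f^\natural(1)=1$, while $f(1)=0$.

(2) Let $p\equiv1\bmod4$ and $f=h_{0,0,1}$, so that $\kappa=1$. Then $f(1)=f^\natural(1)=b_1=0$. The function $h^{(1)}$ satisfies the last hypothesis of Proposition \ref{humbert}, so $|b_2|\gg p^{3/2}$ by \eqref{b2}. Take $l=(2t,t)$ with $t$ odd. Theorem \ref{main} gives
$$\lim_{t\to\infty}t^2\,|\widehat\mu_{N,\uk}(\widehat f)|=\tfrac13|b_2|\gg p^{3/2}.$$
The modified statement would bound this limit by $O(p+p^\alpha)$, which is impossible for large $p$.
\end{proof}

\begin{remark}
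The classes responsible for (2) have eigenvalues $\pm\sqrt p$. Over $\R$ they are conjugate to a multiple of $\diag(1,-1,1,-1)$, but over $\Q$ they are not. In \cite[Lemma 5.5]{KWY} they are included among the classes whose real orbital integral is $O(l_1+l_2)$. By Lemma \ref{real}(iii), that integral has size $l_1l_2$ when $k_1+k_2$ is even.
\end{remark}

\begin{thebibliography}{99}
\bibitem{And} A. N. Andrianov, \emph{Quadratic forms and Hecke operators}, Grundlehren Math. Wiss. 286, Springer, 1987.
\bibitem{A1} J. Arthur, \emph{On a family of distributions obtained from orbits}, Canad. J. Math. 38 (1986), 179--214.
\bibitem{A2} J. Arthur, \emph{The invariant trace formula I, II}, J. Amer. Math. Soc. 1 (1988), 323--383, 501--554.
\bibitem{A3} J. Arthur, \emph{The $L^2$-Lefschetz numbers of Hecke operators}, Invent. Math. 97 (1989), 257--290.
\bibitem{CGTV} C.-F. Chen, J. Garza-Vargas, J. A. Tropp and R. van Handel, \emph{A new approach to strong convergence}, arXiv:2405.16026.
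\bibitem{CT} G. Chenevier and O. Ta\"\i bi, \emph{Discrete series multiplicities for classical groups over $\Z$ and level 1 algebraic cusp forms}, Publ. Math. IH\'ES 131 (2020), 261--323.
\bibitem{CD} L. Clozel and P. Delorme, \emph{Le th\'eor\`eme de Paley-Wiener invariant pour les groupes de Lie r\'eductifs II}, Ann. Sci. \'Ecole Norm. Sup. 23 (1990), 193--228.
\bibitem{Dalal} R. Dalal, \emph{Sato-Tate equidistribution for families of automorphic representations through the stable trace formula}, Algebra Number Theory 16 (2022); arXiv:1910.10800.
\bibitem{Eichler} M. Eichler, \emph{\"Uber die Anzahl der linear unabh\"angigen Siegelschen Modulformen von gegebenem Gewicht}, Math. Ann. 213 (1975), 281--291.
\bibitem{EZ} M. Eichler and D. Zagier, \emph{The theory of Jacobi forms}, Progr. Math. 55, Birkh\"auser, 1985.
\bibitem{vdG} G. van der Geer, \emph{On the geometry of a Siegel modular threefold}, Math. Ann. 260 (1982), 317--350.
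\bibitem{HC} Harish-Chandra, \emph{Harmonic analysis on real reductive groups I}, J. Funct. Anal. 19 (1975), 104--204.
\bibitem{Hecht} H. Hecht, \emph{The characters of some representations of Harish-Chandra}, Math. Ann. 219 (1976), 213--226.
\bibitem{Hiraga} K. Hiraga, \emph{On the multiplicities of the discrete series of semisimple Lie groups}, Duke Math. J. 85 (1996), 167--181.
\bibitem{HW} W. Hoffmann and S. Wakatsuki, \emph{On the geometric side of the Arthur trace formula for the symplectic group of rank 2}, Mem. Amer. Math. Soc. 255 (2018).
\bibitem{IS} T. Ibukiyama and N.-P. Skoruppa, \emph{A vanishing theorem for Siegel modular forms of weight one}, Abh. Math. Sem. Univ. Hamburg 77 (2007), 229--235.
\bibitem{Ingham} A. E. Ingham, \emph{Some trigonometrical inequalities with applications to the theory of series}, Math. Z. 41 (1936), 367--379.
\bibitem{KWY} H. H. Kim, S. Wakatsuki and T. Yamauchi, \emph{An equidistribution theorem for holomorphic Siegel modular forms for $GSp_4$ and its applications}, J. Inst. Math. Jussieu 19 (2020); arXiv:1604.02036.
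\bibitem{KWY2} H. H. Kim, S. Wakatsuki and T. Yamauchi, \emph{Equidistribution theorems for holomorphic Siegel cusp forms of general degree: the level aspect}, arXiv:2106.07811.
\bibitem{Knapp} A. W. Knapp, \emph{Representation theory of semisimple groups}, Princeton Univ. Press, 1986.
\bibitem{Sarnak} P. Sarnak, \emph{Statistical properties of eigenvalues of the Hecke operators}, in: Analytic number theory and Diophantine problems, Progr. Math. 70, Birkh\"auser, 1987, 321--331.
\bibitem{Serre} J.-P. Serre, \emph{R\'epartition asymptotique des valeurs propres de l'op\'erateur de Hecke $T_p$}, J. Amer. Math. Soc. 10 (1997), 75--102.
\bibitem{SS} J.-P. Serre and H. M. Stark, \emph{Modular forms of weight $1/2$}, in: Lecture Notes in Math. 627, Springer, 1977, 27--67.
\bibitem{Shimura} G. Shimura, \emph{Arithmeticity in the theory of automorphic forms}, Math. Surveys Monogr. 82, Amer. Math. Soc., 2000.
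\bibitem{Shin} S. W. Shin, \emph{Automorphic Plancherel density theorem}, Israel J. Math. 192 (2012), 83--120.
\bibitem{ST} S. W. Shin and N. Templier, \emph{Sato-Tate theorem for families and low-lying zeros of automorphic $L$-functions}, Invent. Math. 203 (2016), 1--177.
\bibitem{Siegel} C. L. Siegel, \emph{Indefinite quadratische Formen und Funktionentheorie I}, Math. Ann. 124 (1951), 17--54.
\bibitem{Sk} N.-P. Skoruppa, \emph{Jacobi forms of critical weight and Weil representations}, in: Modular forms on Schiermonnikoog, Cambridge Univ. Press, 2008; arXiv:0707.0718.
\bibitem{Wak} S. Wakatsuki, \emph{Multiplicity formulas for discrete series representations in $L^2(\Gamma\backslash Sp(2,\R))$}, J. Number Theory 133 (2013), 3394--3425.
\bibitem{Wallach} N. R. Wallach, \emph{On the constant term of a square integrable automorphic form}, in: Operator algebras and group representations II, Pitman, 1984, 227--237.
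\end{thebibliography}

\end{document}
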